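\documentclass[draftcls,onecolumn,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\d{\,\mathrm{d}}
\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The Exact Outage Range in Which Clustering Cannot Raise the Transmission Capacity of Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganti and Haenggi proved that a Poisson cluster process of transmitters has the same transmission capacity as a Poisson point process when the outage constraint $\epsilon$ is small enough. We find the exact range of $\epsilon$ in which this holds. The fading is Rayleigh, the path-loss exponent is any $\alpha>2$, and the SIR threshold is any $T>0$. We allow all Neyman-Scott processes with a radially non-increasing scattering density and an arbitrary distribution of the cluster size. The capacity of this class equals the Poisson capacity if and only if
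\[
\epsilon\le 1-\exp\Big(-\min\Big\{1,\frac{2\alpha T}{(\alpha-2)(1+T)}\Big\}\Big).
\]
For $T\ge(\alpha-2)/(\alpha+2)$ we obtain the capacity for every $\epsilon$, and no process in the class exceeds the best Poisson throughput. For every smaller $T$, some process does. The main tool is a sharp inequality between the outage that a cluster causes to its own links and the interference that it spares the others.
\end{abstract}

\section{Introduction}

Grouping the transmitters of a wireless network into clusters has two opposite effects on a link. The other members of the transmitter's own cluster are near its receiver and do harm. The remaining clusters do less harm than the same number of independently placed nodes, because the regions jammed by their members overlap. The balance of the two effects decides whether clustering, be it due to geography or to the MAC protocol, can outperform a Poisson point process (PPP).

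\subsection{Related Work}

The success probability of a Poisson network with Rayleigh fading is derived in \cite{aloha}, and transmission capacity is introduced in \cite{weber}. The closest work is that of Ganti and Haenggi \cite{gh}, whose model we use. They compute the success probability of a Neyman-Scott process with Poisson or fixed cluster sizes. For Poisson sizes, their Theorem~2 (arXiv numbering) states that the capacity, optimized over the parent density and the mean cluster size, equals that of the PPP when
\begin{equation}\label{eq:gh}
\epsilon\le1-e^{-\kappa/\hat\beta}.
\end{equation}
The ratio $\kappa/\hat\beta\le1$, defined in Section~\ref{sec:model}, depends on the scattering density. Condition \eqref{eq:gh} is only sufficient.

General node distributions are treated in \cite{giacomelli,highsir}, in the limit of vanishing density. In \cite{dcx,lee}, stochastic orders are used to show that clustering increases the Laplace transform of the interference at a fixed location. This is the second of the two effects above. It does not settle the comparison at a typical link, where the transmitter's own cluster is present. We know of no earlier determination of the exact range of $\epsilon$.

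One idea below comes from geometry. Kneser's inequality for parallel sets \cite{kneser} implies that a union of equal discs has no more perimeter per unit area than a single disc. This is the analogue, for a hard interference range equal to the link distance, of our Theorem~\ref{thm:key}, and it suggested the comparison \eqref{eq:DD}.

\subsection{Main contributions and organization of the paper}

We replace \eqref{eq:gh} by a necessary and sufficient condition and drop the assumption of Poisson cluster sizes. For a given scattering density and any path loss, the condition is a variational one (Lemma~\ref{lem:crit}). For power-law path loss we evaluate it in closed form over all radially non-increasing densities, a class that contains the Thomas and Matern models (Theorem~\ref{thm:main}). The critical outage is $1-1/e$ when $T\ge(\alpha-2)/(\alpha+2)$, and in that case we find the capacity for all $\epsilon$. For smaller $T$ the critical outage is again exact, but beyond it we determine only the order of the capacity as $T\to0$.

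Section~\ref{sec:model} gives the model and the success probability. Section~\ref{sec:outage} proves the inequality between the two effects of clustering. Section~\ref{sec:tc} applies it to the transmission capacity. The longer estimates are in the Appendix.

\section{System Model and Assumptions}\label{sec:model}

\subsection{System model and notation}

The transmitters form a stationary process $\phi$ on $\R^2$ and use unit power. The typical transmitter is at the origin $o$. Its receiver, which is not a point of $\phi$, is at $z$ with $\|z\|=R$. The power fading coefficients are i.i.d.\ exponential, there is no noise, and the link succeeds if its SIR is at least $T$. Averaging over the fading gives
\begin{equation}\label{eq:ell}
\P(\text{success})=\E_0^!\prod_{x\in\phi}\big(1-\ell(x-z)\big),\qquad
\ell(x)=\frac{Tg(x)}{g(z)+Tg(x)},
\end{equation}
where $\E_0^!$ is the reduced Palm expectation and $g$ is the path loss. Let $\beta_I=\int_{\R^2}\ell$. A PPP of intensity $\lambda$ has success probability $e^{-\lambda\beta_I}$.

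Lemmata~\ref{lem:succ} and \ref{lem:crit} hold for every positive, radially non-increasing $g$ with $\beta_I<\infty$. Elsewhere $g(x)=\|x\|^{-\alpha}$ with $\alpha>2$, and we write
\begin{equation}\label{eq:par}
\delta=\frac2\alpha,\quad p=\ell(z)=\frac{T}{1+T},\quad q=1-2p,\quad
T_0=\frac{1-\delta}{1+\delta},\quad L=\min\Big\{1,\frac{2p}{1-\delta}\Big\}.
\end{equation}
Thus $L=1$ exactly when $T\ge T_0$. A radial function is identified with its profile, and $B(x,r)$ is the disc with center $x$ and radius $r$.

\subsection{Neyman-Scott cluster processes}

The parents form a PPP of intensity $\lambda_p$. Each parent has an independent number $N$ of daughters, with an arbitrary distribution of mean $\bar c\in(0,\infty)$. The daughters are displaced independently with an isotropic density $f$, and they form $\phi$. The intensity is $\lambda=\lambda_p\bar c$.

Let $\F$ be the set of radially non-increasing densities, and let $f_a$ be the uniform density on $B(o,a)$. We use two standard facts. Every $f\in\F$ is a mixture of the $f_a$. A convolution of nonnegative radially non-increasing functions is radially non-increasing.

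Put $\beta=f*\ell$, $\hat\beta=\sup\beta$ and $\kappa=(f*\beta)(z)$. For $n\ge0$ let $\Phi_n(v)=1-(1-v)^n$ and $\Psi_n(v)=\int_0^v\Phi_n$, and define
\[
s_n=\int_{\R^2}f(y-z)\Phi_n(\beta(y))\d y,\qquad
d_n=\frac1{\beta_I}\int_{\R^2}\Psi_n(\beta(y))\d y .
\]

\begin{lemma}[Success probability]\label{lem:succ}
Let $w_n=(n+1)\P(N=n+1)/\bar c$, $s=\sum_nw_ns_n$ and $d=\sum_nw_nd_n$. Then
\begin{equation}\label{eq:succ}
\P(\text{success})=(1-s)\,e^{-\lambda\beta_I(1-d)} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Under the reduced Palm distribution, $\phi$ is the union of an unconditioned copy and the independent siblings of the typical point \cite{stoyan,gh}. There are $n$ siblings with probability $w_n$. They lie at $Y_j-Y_0$, $1\le j\le n$, where the $Y_j$ are i.i.d.\ with density $f$. Their contribution to \eqref{eq:ell} is $\sum_nw_n\E(1-\beta(Y_0+z))^n=1-s$. The copy contributes $\exp(-\lambda_p\int\E\,\Phi_N(\beta(y))\d y)$. Now use $\Phi_{n+1}(v)=(n+1)(v-\Psi_n(v))$ and $\int\beta=\beta_I$.
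\end{IEEEproof}

So $s$ is the outage due to the transmitter's own cluster, and $d$ is the fraction by which clustering discounts the other transmitters.

\section{Outage Probability of Neyman-Scott Processes}\label{sec:outage}

We show that $s\ge Ld$. The lemmata of this section assume $R=1$ and $T\le T_0$, so that
\[
\ell(r)=\frac{T}{T+r^\alpha},\qquad q\ge\delta,\qquad L=\frac{2p}{1-\delta}.
\]

\subsection{Clusters scattered on a disc}

Let $A_a(r,\rho)$ be the fraction of a disc of radius $a$, centered at distance $\rho$ from $o$, that lies in $B(o,r)$. With $\beta_a=f_a*\ell$, define
\[
Q_a(r)=\frac1{\beta_I}\int_{B(o,r)}\big(\beta_a(y)-\beta_a(r)\big)\d y,\qquad
\nu(\mathrm d\rho)=\frac{\pi\rho^2|\ell'(\rho)|}{\beta_I}\d\rho .
\]
The measure $\nu$ is a probability measure on $(0,\infty)$. Let $\mu=L\nu$ and $M(\rho)=\mu((0,\rho])$.

Let $S(a,r,\rho)$ be the area of the triangle with sides $a,r,\rho$. Let $\theta$ and $\theta'$ be its angles opposite $r$ and $a$. If there is no such triangle, we set $S=0$, take the angle opposite the longest side to be $\pi$, and take the others to be $0$. Put $\seg\theta=(\theta-\sin\theta\cos\theta)/\pi$.

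\begin{lemma}\label{lem:geom}
We have
\begin{gather}
A_a(r,\rho)=\seg\theta+\frac{r^2}{a^2}\seg\theta',\qquad
\partial_rA_a=\frac{2r\theta'}{\pi a^2},\qquad
\partial_\rho A_a=-\frac{4S}{\pi a^2\rho},\label{eq:lens}\\
Q_a(r)=\int\seg\theta\;\nu(\mathrm d\rho),\qquad
Q_a'(r)=\frac{2r}{\pi a}\int\frac{\sin\theta}{\rho}\,\nu(\mathrm d\rho).\label{eq:Q}
\end{gather}
\end{lemma}
\begin{IEEEproof}
The intersection of two discs consists of two circular segments. Its area has $r$-derivative equal to the arc length $2r\theta'$, and $\rho$-derivative equal to minus the common chord $4S/\rho$. This is \eqref{eq:lens}. Next, $\beta_a(r)=\int A_a(\rho,r)|\ell'(\rho)|\d\rho$ and $Q_a'(r)=\pi r^2|\beta_a'(r)|/\beta_I$. With \eqref{eq:lens} and $S=\frac12a\rho\sin\theta$, this gives the formula for $Q_a'$. By the law of cosines, $\partial_r\seg\theta=2r\sin\theta/(\pi a\rho)$, and integration gives $Q_a$.
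\end{IEEEproof}

We will work with the two functions
\begin{equation}\label{eq:DD}
\Delta_a(r):=A_a(r,1)-LQ_a(r)\ \ge\ D_a(r):=A_a(r,1)-\int A_a(r,\rho)\,\mu(\mathrm d\rho).
\end{equation}
The inequality holds because $\seg\theta\le A_a$. Integrating the last formula in \eqref{eq:lens} gives
\begin{equation}\label{eq:Dint}
D_a(r)=\frac4{\pi a^2}\int_0^\infty S(a,r,\rho)\,\frac{1_{\rho>1}-M(\rho)}{\rho}\d\rho .
\end{equation}
For $0<x<1$, the last factor equals $W_+$ at $\rho=1+x$ and $-W_-$ at $\rho=1-x$, where
\[
W_+=\frac{1-M(1+x)}{1+x},\qquad W_-=\frac{M(1-x)}{1-x}.
\]

\begin{lemma}\label{lem:mu}
We have $\int_{\R^2}\ell^2=(1-\delta)\beta_I$ and $\int\rho^{-3/2}\mu(\mathrm d\rho)\le1$. For $0<x<1$,
\begin{equation}\label{eq:W}
\frac{W_+}{W_-}\ge\max\Big\{1,\ \frac{1+\delta}{1-\delta}\cdot\frac{1+x}{1-x}\cdot\frac{\ell(1+x)}{1-\ell(1-x)}\Big\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:mu}.\end{IEEEproof}

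\begin{lemma}[Single crossing]\label{lem:cross}
If $\max\{a,r\}\ge1$, then $D_a(r)\ge0$. For each $a>0$ there is $r_a\ge0$ such that $\Delta_a\le0$ on $(0,r_a)$ and $\Delta_a\ge0$ on $(r_a,\infty)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:cross}.\end{IEEEproof}

\begin{lemma}\label{lem:pair}
For every $f\in\F$,
\begin{equation}\label{eq:pair}
(f*\ell)(1)\ge\int(f*\ell)(\rho)\,\mu(\mathrm d\rho).
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:pair}.\end{IEEEproof}

\subsection{Comparison of the two effects of clustering}

\begin{thm}\label{thm:key}
Let $\alpha>2$, $T>0$, $R>0$ and $f\in\F$. Let $\Phi\in C^1[0,1]$ be concave and non-decreasing with $\Phi(0)=0$, and let $\Psi(v)=\int_0^v\Phi$. Then
\begin{equation}\label{eq:key}
\int_{\R^2}f(y-z)\Phi(\beta(y))\d y\ \ge\ \frac L{\beta_I}\int_{\R^2}\Psi(\beta(y))\d y .
\end{equation}
In particular $s_n\ge Ld_n$ for all $n$.
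\end{thm}
\begin{IEEEproof}
For fixed $\ell$, the left side is a convolution of radially non-increasing functions, so it does not increase with $\|z\|$. If $T>T_0$, we keep $\ell$ and move $z$ outward until $\ell(z)=(1-\delta)/2$. This is the model with threshold $T_0$ and a longer link, and $L$ is still $1$. After rescaling, we may therefore assume $T\le T_0$ and $R=1$.

The function $\beta$ is $C^1$ and radially non-increasing, and it vanishes at infinity. Put $\gamma(r)=\Phi'(\beta(r))$, which is nonnegative and non-decreasing. Then
\[
\Phi(\beta(y))=\int_{\|y\|}^\infty\gamma(r)|\beta'(r)|\d r,\qquad
\Psi(\beta(y))=\int_{\|y\|}^\infty\big(\beta(y)-\beta(r)\big)\gamma(r)|\beta'(r)|\d r .
\]
Write $f=\int f_a\,\Lambda(\mathrm da)$, so that $\beta=\int\beta_a\,\Lambda(\mathrm da)$. By Fubini's theorem, the left side of \eqref{eq:key} minus the right side is $\iint\Delta_a(r)\gamma(r)|\beta'(r)|\d r\,\Lambda(\mathrm da)$. For each $a$,
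\begin{align*}
\int_0^\infty\Delta_a(r)\gamma(r)|\beta'(r)|\d r
&\stackrel{(a)}{\ge}\gamma(r_a)\int_0^\infty\Delta_a(r)|\beta'(r)|\d r
\stackrel{(b)}{\ge}\gamma(r_a)\int_0^\infty D_a(r)|\beta'(r)|\d r\\
&\stackrel{(c)}{=}\gamma(r_a)\Big[(f_a*\beta)(1)-\int(f_a*\beta)\d\mu\Big]\stackrel{(d)}{\ge}0 .
\end{align*}
Here $(a)$ uses Lemma~\ref{lem:cross} and the monotonicity of $\gamma$, and $(b)$ is \eqref{eq:DD}. Step $(c)$ uses $\int A_a(r,\rho)|\beta'(r)|\d r=(f_a*\beta)(\rho)$. Step $(d)$ is Lemma~\ref{lem:pair} for the density $f_a*f\in\F$.
\end{IEEEproof}

\section{Transmission Capacity of Neyman-Scott Processes}\label{sec:tc}

For $0<\epsilon<1$ let $t=-\ln(1-\epsilon)$. As in \cite{gh}, we take the rate to be $1$ and define
\[
C_f(\epsilon,T)=(1-\epsilon)\sup\{\lambda_p\bar c:\ \P(\text{success})\ge1-\epsilon\}.
\]
The supremum now runs over $\lambda_p$ and all distributions of $N$. Let $C(\epsilon,T)=\sup_{f\in\F}C_f(\epsilon,T)$. The choice $N\equiv1$ is the PPP, whose capacity is $C_p(\epsilon,T)=te^{-t}/\beta_I$. Hence $C_f\ge C_p$.

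\begin{lemma}\label{lem:crit}
Let $f$ be any isotropic density and $t_f=\inf_{n\ge1}s_n/d_n$. Then $C_f=C_p$ if and only if $t\le t_f$. Moreover $\kappa/\hat\beta\le t_f\le1$. If $t_f=1$, then $C_f=1/(e\beta_I)$ for all $t\ge1$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:succ}, the outage constraint reads
\begin{equation}\label{eq:lam}
\lambda\beta_I\le\frac{t+\ln(1-s)}{1-d}.
\end{equation}
The right side exceeds $t$ exactly when $-\ln(1-s)<td$. This is impossible if $t\le t_f$, since then $-\ln(1-s)\ge s\ge td$. Conversely, suppose $s_n<td_n$ for some $n$. Every finitely supported law $(w_n)$ comes from some law of $N$. Taking $w_n=1-w_0$ small and positive gives $-\ln(1-s)<td$.

Concavity gives $\Phi_n(\beta)\ge\beta\Phi_n(\hat\beta)/\hat\beta$, and monotonicity gives $\Psi_n(\beta)\le\beta\Phi_n(\hat\beta)$. So $s_n/d_n\ge\kappa/\hat\beta$. By monotone convergence $s_n\to1$ and $d_n\to1$, so $t_f\le1$.

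If $t_f=1$, then $s\ge d$. The right side of \eqref{eq:lam} is then at most $e^{t-1}$, by $1+\ln v\le v$ with $v=e^{t-1}(1-d)$. For $t\ge1$ this value is approached with $w_0=e^{1-t}$, $w_n=1-w_0$ and $n\to\infty$.
\end{IEEEproof}

\begin{thm}\label{thm:main}
Let $\alpha>2$ and $T>0$, and let $L$ and $T_0$ be as in \eqref{eq:par}.
\begin{enumerate}
\item $C(\epsilon,T)=C_p(\epsilon,T)$ if and only if $\epsilon\le1-e^{-L}$.
\item If $T\ge T_0$, then for every $f\in\F$ and every $\epsilon\in(0,1)$,
\[
C_f(\epsilon,T)=C(\epsilon,T)=C_p\big(\min\{\epsilon,1-1/e\},T\big).
\]
\end{enumerate}
Both statements about $C$ remain true if only Poisson cluster sizes are allowed.
\end{thm}
\begin{IEEEproof}
Theorem~\ref{thm:key} gives $t_f\ge L$ for all $f\in\F$, so $C=C_p$ when $t\le L$. If $T\ge T_0$, then $t_f=1$ and Lemma~\ref{lem:crit} gives statement 2. Since $te^{-t}<1/e$ for $t>1$, statement 1 follows in this case. If $T<T_0$, take $f=f_a$ and let $a\to0$. By Lemma~\ref{lem:mu},
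\begin{equation}\label{eq:sharp}
\frac{s_1}{d_1}=\frac{2\beta_I\kappa}{\int\beta^2}\ \longrightarrow\ \frac{2\beta_Ip}{\int\ell^2}=\frac{2p}{1-\delta}.
\end{equation}
So for $t>L$ some $f\in\F$ has $t_f<t$, and $C>C_p$.

Now let $N$ be Poisson. Then $s$ and $d$ are given by the integrals in \eqref{eq:key} with $\Phi(v)=1-e^{-\bar cv}$. As $\bar c\to0$, we have $s,d\to0$ and $-\ln(1-s)/d\to s_1/d_1$. So $C_p$ is still approached, and \eqref{eq:sharp} still gives $C>C_p$ for $T<T_0$ and $t>L$. For $T\ge T_0$ and $t>1$, put $w=1-e^{1-t}$ and $f=wf_b+(1-w)f_a\in\F$, with $b$ fixed and $a=\bar c\to\infty$. Then
\[
d\le s\le w+\frac{\bar c\beta_I}{\pi a^2}\to w,\qquad
d\ge\frac1{\beta_I}\int\Psi(w\,f_b*\ell)\to w .
\]
Hence the right side of \eqref{eq:lam} tends to $e^{t-1}$.
\end{IEEEproof}

Remarks:
\begin{enumerate}
\item For tight clusters $\kappa/\hat\beta\to p$. With $\alpha=4$ and $T=1/3$, condition \eqref{eq:gh} then covers $\epsilon\le0.22$, while Theorem~\ref{thm:main} covers $\epsilon\le0.63$. The constant $L$ is sharp for the class $\F$. A single density may allow a larger range, and $t_f\ge\max\{L,\kappa/\hat\beta\}$ for $f\in\F$.
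\item For $T\ge T_0$, the inequality $s\ge d$ and \eqref{eq:succ} give $\lambda\,\P(\text{success})\le1/(e\beta_I)$, which is the best throughput of a PPP. For $T<T_0$, statement 1 at $\epsilon=1-1/e$ shows that some clustered network exceeds this value.
\item For $g(x)=(1+\|x\|^\alpha)^{-1}$, the function $\ell$ is a constant $c\le1$ times the power-law $\ell$ with threshold $T'=T+(1+T)R^{-\alpha}$. Theorem~\ref{thm:key} applies to $\Phi(c\,\cdot)$, and the ratio in \eqref{eq:sharp} does not depend on $c$. So Theorem~\ref{thm:main} holds for this path loss, with $L$ and the condition $T\ge T_0$ evaluated at $T'$.
\item The ratio $s_1/d_1$ is $\beta_I\lambda^*$, where $\lambda^*$ is the intensity that \cite{gh} obtains from the slope of the clustering gain at $\bar c=0$. This slope alone does not decide the comparison. If $T>T_0$ and $b$ is small, the last example in the proof has $s_1/d_1$ near $2p/(1-\delta)>1$, and yet it beats the PPP at the chosen $t>1$.
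\end{enumerate}

Small thresholds arise in DS-CDMA, where the spreading gain divides $T$. The Poisson capacity is of order $T^{-\delta}$. The clustered capacity is of a larger order.

\begin{prop}
For $T<T_0$ and $0<\epsilon<1$,
\[
\frac{(1-\epsilon)(t/2)^{2-\delta}}{\pi R^2\,\Gamma(1-\delta)\,T}\ \le\ C(\epsilon,T)\ \le\ \frac{T_0}{T}\,C_p\big(\min\{\epsilon,1-1/e\},T_0\big).
\]
Thus $C(\epsilon,T)=\Theta(1/T)$ as $T\to0$ with $\epsilon$ fixed.
\end{prop}
\begin{IEEEproof}
The function $\ell$ for threshold $T$ is at least $T/T_0$ times the one for $T_0$. By \eqref{eq:ell}, the success probability is therefore at most that of the network with threshold $T_0$ in which each node is retained with probability $T/T_0$. The thinned process is Neyman-Scott with the same $f$, so Theorem~\ref{thm:main} gives the upper bound.

For the lower bound take $N\equiv n+1$ with $n=\lfloor t/(2T)\rfloor$, and $f=f_a$ with $a\to0$. In the limit, $1-s=(1+T)^{-n}\ge e^{-t/2}$. Since $1-\ell(x)\ge\exp(-TR^\alpha\|x\|^{-\alpha})$, also
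\[
\beta_I(1-d)=\frac1{n+1}\int\Phi_{n+1}(\ell)\le\pi R^2\Gamma(1-\delta)T^\delta(n+1)^{\delta-1}\le\pi R^2\Gamma(1-\delta)\,T\,(t/2)^{\delta-1}.
\]
Now apply \eqref{eq:lam}.
\end{IEEEproof}

\section{Conclusions}

With Rayleigh fading and power-law path loss, the PPP maximizes the transmission capacity among Neyman-Scott processes with radially non-increasing scattering exactly when $\epsilon\le1-e^{-L}$. The range is limited by two kinds of clusters. For $T<T_0$, close pairs are the first to beat the PPP. For $T\ge T_0$, clustering helps only above $\epsilon=1-1/e$, where the capacity is approached by giving up the surplus nodes to very large clusters. We have not determined the exact value of $C$ for $T<T_0$ and $\epsilon>1-e^{-L}$. We also do not know whether Theorem~\ref{thm:key} extends to scattering densities that are not monotone.

\appendices

\section{Proof of Lemma \ref{lem:mu}}\label{app:mu}

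Since $\rho^2=T^\delta((1-\ell)/\ell)^\delta$, the variable $\ell(\rho)$ has the $\mathrm{Beta}(1-\delta,1+\delta)$ law under $\nu$. Hence $\int_{\R^2}\ell^2=2\beta_I\int\ell\d\nu=(1-\delta)\beta_I$. With $\sinc v=\sin(\pi v)/(\pi v)$ and $0<u\le1$, we also get
\[
\int\rho^{-2u}\,\mu(\mathrm d\rho)=L\,T^{-u\delta}\,\frac{\sinc\delta}{\sinc((1-u)\delta)} .
\]
This increases with $T\le T_0$, because its logarithmic derivative in $\ln T$ is $1-p-u\delta>0$. At $T=T_0$ its logarithm is
\[
\sum_{j\ge1}\Big[\frac{2u}{2j-1}-\frac{\zeta(2j)}{j}\big(1-(1-u)^{2j}\big)\Big]\delta^{2j}.
\]
For $u=3/4$ all coefficients are negative. Indeed $\frac32<\frac{15}{16}\zeta(2)$, and for $j\ge2$ we have $\frac{3}{2(2j-1)}\le\frac1j$ and $\zeta(2j)(1-16^{-j})>1$. This proves $\int\rho^{-3/2}\d\mu\le1$.

For $u=1$ all coefficients are positive, since $\zeta(2j)<2j/(2j-1)$. They sum to $\ln2$, because $T_0^{-\delta}\sinc\delta\to2$ as $\delta\to1$. Therefore
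\[
K:=\int\rho^{-2}\d\mu=\frac{\pi L}{\beta_I}\le2^{\delta^2}\le1+\delta^2 .
\]

We have $M(\rho)=KT^\delta\int_{\ell(\rho)}^1(1-v)^\delta v^{-\delta}\d v$, and $L-M(\rho)$ is the same expression over $(0,\ell(\rho))$. Bounding $v^{-\delta}$ in the first integral and $(1-v)^\delta$ in the second by their values at $\ell(\rho)$ gives
\begin{equation}\label{eq:M}
M(\rho)\le\frac{K\rho^2(1-\ell(\rho))}{1+\delta},\qquad
1-M(\rho)\ge1-L+\frac{K\rho^2\ell(\rho)}{1-\delta}.
\end{equation}
The second bound in \eqref{eq:W} follows.

For the first bound, put $e^y=(1+x)^\alpha$. From \eqref{eq:M} and $1-x\le1/(1+x)$,
\[
(1+x)(W_+-W_-)\ge1-L-KZ,\qquad
Z=\frac1{(1+\delta)(1+Te^y)}-\frac{Te^{\delta y}}{(1-\delta)(T+e^y)} .
\]
The logarithm of $(T+e^y)/(1+Te^y)$ vanishes at $y=0$ and has derivative at most $q$. So this ratio is at most $e^{qy}$, and
\[
Z\stackrel{(a)}{\le}\frac{q-\delta}{1-\delta^2}\cdot\frac{1+p(1+\delta)y}{1+p(e^y-1)}
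\stackrel{(b)}{\le}\frac{1-L}{1+\delta}\Big(1+\frac{p\delta^2}{2}\Big).
\]
Step $(a)$ uses $e^{(\delta-q)y}\ge1-(q-\delta)y$. Step $(b)$ uses $1-L=(q-\delta)/(1-\delta)$ and $(1+\delta)y\le e^y-1+\delta^2/2$. Finally,
\[
K(1+p\delta^2/2)\le(1+\delta^2)\big(1+\delta^2(1-\delta)/4\big)\le1+\delta .
\]
Hence $KZ\le1-L$ and $W_+\ge W_-$.\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:cross}}\label{app:cross}

Let $\max\{a,r\}\ge1$ and $0<x<1$. If $S(a,r,1-x)>0$, then $1-x>|a-r|$. This forces $x<\min\{a,r\}$, and so $a^2+r^2\ge1+x^2$. Heron's formula $16S^2=4a^2r^2-(a^2+r^2-\rho^2)^2$ then gives $S(a,r,1+x)\ge S(a,r,1-x)$. In \eqref{eq:Dint}, pair $\rho=1+x$ with $\rho=1-x$ and use $W_+\ge W_-$. The integrand is nonnegative for $\rho\ge2$, so $D_a(r)\ge0$.

By \eqref{eq:DD} we may take $r_a=0$ when $a\ge1$. Let $a<1$. Then $\Delta_a\le0$ on $(0,1-a]$, where $A_a(r,1)=0$, and $\Delta_a\ge0$ on $[1,\infty)$. It suffices to show that $\Delta_a'(r)>0$ at every zero $r\in(1-a,1)$.

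Define $\chi$ on $[0,1]$ by $\chi(\seg\theta)=\sin^3\theta$. Then $\chi(0)=0$ and $\chi'(\seg\theta)=\frac{3\pi}2\cos\theta$, so $\chi$ is concave. At a zero of $\Delta_a$,
\begin{align}
LQ_a'(r)&\stackrel{(a)}{\le}\frac{2r}{\pi a}\Big(\int\rho^{-3/2}\d\mu\Big)^{2/3}\Big(\int\chi(\seg\theta)\d\mu\Big)^{1/3}\nonumber\\
&\stackrel{(b)}{\le}\frac{2r}{\pi a}\,\chi\big(LQ_a(r)\big)^{1/3}=\frac{2r}{\pi a}\,\chi\big(A_a(r,1)\big)^{1/3}.\label{eq:holder}
\end{align}
Step $(a)$ is H\"older's inequality in \eqref{eq:Q}. Step $(b)$ uses Lemma~\ref{lem:mu} and Jensen's inequality, which applies because $\mu$ has mass at most $1$ and $\chi(0)=0$.

From now on $\theta$ and $\theta'$ belong to the triangle with $\rho=1$. Then $0<\theta'<\pi/2$, $a\sin\theta=r\sin\theta'$ and $a\cos\theta=1-r\cos\theta'$. Put $\Xi(u)=\frac{3\pi}2\seg u$, so that $\Xi'=3\sin^2u$ and $\Xi\le u^3$. The tangent of $\chi$ at $\seg\theta$, together with \eqref{eq:lens}, gives
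\[
a^3\chi(A_a(r,1))\le F(\theta'),\qquad F(u)=r^3\sin^3u+r^2(1-r\cos u)\,\Xi(u).
\]
For $0<u\le\pi/2$, Taylor's bounds give
\[
F'(u)=r^3\,\Xi(u)\sin u+3r^2\sin^2u<u^3\sin u+3\sin^2u\le3u^2-\frac{u^6}{30}+\frac{u^8}{120}\le3u^2 .
\]
So $F(\theta')<\theta'^3$. By \eqref{eq:holder} and \eqref{eq:lens}, $LQ_a'(r)<2r\theta'/(\pi a^2)=\partial_rA_a(r,1)$.\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:pair}}\label{app:pair}

The inequality is linear in $f$, so we may take $f=f_a$. It then reads
\begin{equation}\label{eq:goal}
\beta_a(1)-\int\beta_a\d\mu=\int_0^\infty D_a(r)|\ell'(r)|\d r\ge0 .
\end{equation}
For $a\ge1$ this follows from Lemma~\ref{lem:cross}. For $a<1$ we distinguish two cases.

\subsection{The case $a<1$ and $a\le2.5q$}

We show that $\int\beta_a\d\mu\le p\le\beta_a(1)$.

\emph{The first inequality.} Let $H(a)=\int_{\R^2}\ell\,\beta_a$. Replacing $\ell(x)$ by $\ell(vx)$ turns $H(a)$ into $v^{-2}H(va)$. Differentiate at $v=1$ and apply Plancherel's theorem:
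\[
2\beta_I\int\beta_a\d\nu=-\int_{\R^2}(x\cdot\nabla\ell)\,\beta_a=H(a)-\frac a2H'(a)
=\frac1{4\pi^2}\int_{\R^2}|\hat\ell(\omega)|^2\,b(a\|\omega\|)\d\omega .
\]
Here $b(u)=2J_1(u)/u+J_2(u)$, with $J_n$ the Bessel functions. We have $b(0)=1$ and $b'=-J_3$. It is classical that $J_3\ge0$ on $[0,5]$ and that $|J_n|\le1/\sqrt2$ for $n\ge1$ \cite[Ch.~9]{as}. So $b\le1$ on $[0,5]$, and $b\le1.4/\sqrt2<1$ beyond. Hence $2\beta_I\int\beta_a\d\nu\le\int\ell^2=(1-\delta)\beta_I$, which is $\int\beta_a\d\mu\le p$.

\emph{A pointwise bound.} For $0<x<1$ put $\xi_\pm=\frac\alpha2|\ln(1\pm x)|$ and
\[
\gamma_\pm=|\ell(1\pm x)-p|=\frac{2p(1-p)}{\coth\xi_\pm\pm q}.
\]
We claim that
\begin{equation}\label{eq:ratio}
(1-m)\gamma_-\ge(1+m)\gamma_+\qquad\text{for }0\le m\le\min\{x,q\}.
\end{equation}
It suffices to take $m=\min\{x,q\}$. The claim is then $G(\alpha):=(1+m)\coth\xi_--(1-m)\coth\xi_+\le2q$. If $\alpha\ge2/x$, then
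\[
\frac{\coth\xi_+-1}{\coth\xi_--1}=\frac{e^{2\xi_-}-1}{e^{2\xi_+}-1}\ge e^{2(\xi_--\xi_+)}\ge(1-x^2)^{-2/x}\ge\frac{1+x}{1-x},
\]
where the last step compares the power series of the logarithms. So $G(\alpha)\le2m\le2q$.

If $\alpha<2/x$, then $x<\delta\le q$ and $m=x$. The function $c(\xi)=\xi\coth\xi$ is convex and increasing, so $(\alpha G)'=(1+x)c'(\xi_-)-(1-x)c'(\xi_+)\ge0$. Thus $\alpha G(\alpha)\le(2/x)G(2/x)\le4$, and $G(\alpha)\le2\delta\le2q$. This proves \eqref{eq:ratio}.

\emph{The second inequality.} We have $\beta_a(1)=\int\ell(r)\,\partial_rA_a(r,1)\d r$. At $r=1\pm x$, the angle $\theta'$ equals $2\arcsin v_\pm$ with $v_\pm=\frac12\sqrt{(a^2-x^2)/(1\pm x)}$. Put $\vartheta_\pm=\arcsin(v_\pm)/v_\pm$, so that $\vartheta_-\ge\vartheta_+$. Let $\tilde x=x/(1+\sqrt{1-x^2})$ and $m=\min\{x,0.4a\}$. By \eqref{eq:lens} and \eqref{eq:ratio},
\begin{align*}
\frac{\pi a^2}2\big(\beta_a(1)-p\big)
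&\ge\int_0^a\sqrt{a^2-x^2}\;\vartheta_+\big[\sqrt{1-x}\,\gamma_--\sqrt{1+x}\,\gamma_+\big]\d x\\
&\ge\int_0^ax\sqrt{a^2-x^2}\;\Big\{\vartheta_+\frac{\gamma_+}{x}\big(\sqrt{1+x}+\sqrt{1-x}\big)\Big\}\frac{m-\tilde x}{1-m}\d x .
\end{align*}
The factor in braces is positive and non-increasing, because $\ell$ is convex on $[1,\infty)$. Write $x=au$ and $\tilde u=u/(1+\sqrt{1-u^2})$. Then $\tilde x\le a\tilde u$, and
\[
\frac{m-\tilde x}{1-m}\ge\frac{a\,\psi(u)}{1-0.4a},\qquad
\psi(u)=\begin{cases}0.6\,(u-\tilde u)/(1-u),&u\le0.4,\\0.4-\tilde u,&u>0.4.\end{cases}
\]
The function $\psi$ changes sign once, from positive to negative. It therefore suffices to show that $\int_0^1u\sqrt{1-u^2}\,\psi(u)\d u\ge0$.

On $[0,0.4]$ we have $u-\tilde u\ge0.47u$ and $\sqrt{1-u^2}/(1-u)\ge1+u$. This part of the integral is at least $0.282\int_0^{0.4}u^2(1+u)\d u>0.007$. Since $u\tilde u=1-\sqrt{1-u^2}$, the part over $[0.4,1]$ equals
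\[
\frac{0.4}{3}\,0.84^{3/2}-\frac12\big(\arccos0.4-0.4\sqrt{0.84}\big)+0.288>-0.006 .
\]
The sum is positive, so $\beta_a(1)\ge p$.

\subsection{The case $2.5q<a<1$}

Here $\delta\le q<0.4$. Insert \eqref{eq:Dint} into \eqref{eq:goal}. The integrand is nonnegative if $r\ge2$ or $\rho\ge2$. We group the remaining points in fours, as $r=1\pm y$ and $\rho=1\pm x$ with $x,y\in(0,1)$, and show that each group is nonnegative.

Put $k(v)=\sqrt{(a^2-v^2)_+}$, $\Pi(v)=\sqrt{((2+v)^2-a^2)_+}$ and $\eta_\pm=|\ell'(1\pm y)|$. Heron's formula reads $4S=k(r-\rho)\Pi(r+\rho-2)$. So a group contributes a positive multiple of $k(x-y)E_1+k(x+y)E_2$, where
\begin{align*}
E_1&=\eta_+W_+\Pi(x+y)-\eta_-W_-\Pi(-x-y),\\
E_2&=\eta_-W_+\Pi(x-y)-\eta_+W_-\Pi(y-x).
\end{align*}
Since $W_+\ge W_-$ and $\Pi$ is non-decreasing, $E_1+E_2\ge0$. As $k(x-y)\ge k(x+y)$, the group is nonnegative if $E_1\ge0$. Assume from now on that $E_1<0$. In particular $x+y<2-a$.

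\emph{Reduction to an algebraic inequality.} Define
\[
X=\frac xq,\qquad Y=\frac yq,\qquad U=\frac{x+\ln(W_+/W_-)}q\ge X,\qquad V=\frac{\ln(\eta_-/\eta_+)-y}q .
\]
For $|v|<2-a$, the function $\Pi(v)\Pi(-v)$ decreases with $|v|$, and
\[
\varpi(v):=\ln\frac{\Pi(v)}{\Pi(-v)}=\artanh\frac v{2+a}+\artanh\frac v{2-a}
\]
is odd with $\varpi'\ge1$. Therefore $-E_1/E_2\le\sinh(e_1/2)/\sinh(e_2/2)$, where
\[
e_1=\ln\frac{\eta_-W_-}{\eta_+W_+}-\varpi(x+y),\qquad e_2=\ln\frac{\eta_-W_+}{\eta_+W_-}+\varpi(x-y).
\]
We have $0<e_1\le q(V-U)$ and $e_2-e_1\ge2qU$. Hence $U<V$, and by the convexity of $\sinh$,
\[
-E_1/E_2\le e_1/e_2\le(V-U)/(V+U).
\]
The group is nonnegative if $k(x+y)\ge k(x-y)(V-U)/(V+U)$. Since $a>2.5q$, squaring shows that it suffices to prove
\begin{equation}\label{eq:alg}
\Omega:=X^2+Y^2+XY\Big(\frac VU+\frac UV\Big)\le6.25 .
\end{equation}

\emph{Bounds on $V$ and $U$.} For $0<v<1$ let $\Theta(v)=(1-v^2)^\alpha/T^2$ and $l=\ell(1+v)<1/2$. Direct substitution and the weighted AM-GM inequality give
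\begin{equation}\label{eq:theta}
\frac{\ell(1-v)}{1-l}=\frac{1-\ell(1-v)}{l\,\Theta}=\frac1{1-l+l\Theta}\le\Theta^{-l}.
\end{equation}
Also $\ln T^{-2}=4\artanh q\le4.24q$, so $\ln\Theta(v)\le4.24q+(2/\delta)\ln(1-v^2)$.

From $|\ell'(r)|=\alpha\ell(1-\ell)/r$ and \eqref{eq:theta},
\[
qV\le y+2(\artanh y-y)+\tau\ln\Theta(y),\qquad\tau=1-2\ell(1+y)\in(0,1).
\]
If $y\le q$, then $2(\artanh y-y)\le0.13q$ and $\tau\ln\Theta(y)\le q(4.24-2Y^2)$. If $y\ge q$, then $\ln((1+y)^\alpha/T)\ge\frac2q\ln(1+q)+2q>\ln7$, so $\tau\ge3/4$. Comparing power series then gives
\[
2(\artanh y-y)\le\frac4{3y}\big(-\ln(1-y^2)-y^2\big)\le\frac{2\tau}q\big(-\ln(1-y^2)-y^2\big),
\]
whence $V\le Y+\tau(4.24-2Y^2)$. In both cases,
\begin{equation}\label{eq:V}
V\le Y+\max\{4.37-2Y^2,\ 3.28-1.5Y^2\}\le4.5 .
\end{equation}

From \eqref{eq:W} and \eqref{eq:theta},
\[
qU\ge3x+2\delta-\big(1-\ell(1+x)\big)\big(4.24q-2x^2/\delta\big).
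\]
If the last bracket is nonnegative, then $2\delta+2x^2/\delta\ge4x$ gives $U\ge7X-4.24$. If it is negative, then $1-\ell(1+x)\ge1/2$ and $2\delta+x^2/\delta\ge2.8x$ give $U\ge5.8X-2.12$. Since $U<V\le4.5$, in both cases
\begin{equation}\label{eq:X}
X\le\min\{U,\ (U+4.26)/7\}.
\end{equation}

\emph{Proof of \eqref{eq:alg}.} The two bounds in \eqref{eq:X} agree at $U=0.71$. For $U\le0.71$ we get $\Omega\le0.71^2+Y(Y+V+0.71)$. For $U\ge0.71$, replace $X$ by $(U+4.26)/7$. The result is convex in $U\in[0.71,V]$, so it is largest at an endpoint. Thus in all cases
\[
\Omega\le\max\Big\{0.71^2+Y(Y+V+0.71),\ \Big(\frac{7Y+V+4.26}7\Big)^2\Big\}.
\]
By \eqref{eq:V}, $Y(Y+V+0.71)$ is at most the larger of $Y(5.08+2Y-2Y^2)$ and $Y(3.99+2Y-1.5Y^2)$. On $Y>0$ these cubics have maxima below $5.6$ and $5.5$. So the first entry is below $6.11$. Next, $V>0$ and \eqref{eq:V} force $Y<1.85$, and then $7Y+V<13$. So the second entry is below $2.47^2<6.25$. This proves \eqref{eq:alg} and the lemma.\hfill$\blacksquare$

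\begin{thebibliography}{10}
\bibitem{aloha} F. Baccelli, B. B{\l}aszczyszyn, and P. M\"uhlethaler, ``An Aloha protocol for multihop mobile wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, 2006.
\bibitem{weber} S. Weber, X. Yang, J. G. Andrews, and G. de Veciana, ``Transmission capacity of wireless ad hoc networks with outage constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~12, 2005.
\bibitem{gh} R. K. Ganti and M. Haenggi, ``Interference and outage in clustered wireless ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, pp.~4067--4086, 2009; arXiv:0706.2434.
\bibitem{giacomelli} R. Giacomelli, R. K. Ganti, and M. Haenggi, ``Outage probability of general ad hoc networks in the high-reliability regime,'' arXiv:1003.0248.
\bibitem{highsir} R. K. Ganti, J. G. Andrews, and M. Haenggi, ``High-SIR transmission capacity of wireless networks with general fading and node distribution,'' arXiv:1010.1584.
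\bibitem{dcx} B. B{\l}aszczyszyn and D. Yogeshwaran, ``Directionally convex ordering of random measures, shot noise fields and some applications to wireless communications,'' arXiv:0806.3180.
\bibitem{lee} J. Lee and C. Tepedelenlio\u{g}lu, ``Stochastic ordering of interference in large-scale wireless networks,'' arXiv:1204.6341.
\bibitem{kneser} M. Kneser, ``\"Uber den Rand von Parallelk\"orpern,'' \emph{Math. Nachr.}, vol.~5, pp.~241--251, 1951.
\bibitem{stoyan} D. Stoyan, W. S. Kendall, and J. Mecke, \emph{Stochastic Geometry and its Applications}, 2nd ed. Wiley, 1995.
\bibitem{as} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}. Dover, 1972.
\end{thebibliography}

\end{document}
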